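\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}

\title[Linearization without hyperbolicity or stability]{Linearization without hyperbolicity or stability: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which equilibria of vector fields satisfy the conclusion of the Hartman-Grobman theorem.
In dimensions $n\leq 4$, an equilibrium is topologically conjugate to a hyperbolic linear one if and only if it is an isolated invariant set and nearby disturbed trajectories can be shadowed continuously by undisturbed ones.
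In every dimension, these two conditions characterize linearizability after a linear saddle is appended, and they characterize linearizability itself once the spaces of incoming and outgoing trajectories are required to be spheres.
The last requirement cannot be dropped for any $n\geq 5$, even for $C^\infty$ vector fields.
As an application, we globally linearize every complete locally Lipschitz vector field that has an equilibrium and is strictly monotone with respect to a possibly indefinite quadratic form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $x_*$ be an equilibrium of a system
\begin{equation}\label{eq:ode}
\dot{x}(t)=f(x(t))
\end{equation}
on an $n$-dimensional manifold $M$.
Call $x_*$ \emph{linearizable} if a continuous change of coordinates near $x_*$ turns \eqref{eq:ode}, with its time parametrization, into a hyperbolic linear system.
Hyperbolicity of $x_*$ is sufficient for this, by the Hartman-Grobman theorem \cite{Gro59,Har60}.
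So is asymptotic stability, by a theorem of Kvalheim and Sontag \cite{KS25} that builds on work of Coleman \cite{Col65} and of Gr\"une, Sontag, and Wirth \cite{GSW99}.
Neither condition is necessary, and neither covers a degenerate saddle.

This paper gives a necessary and sufficient condition.
Its main ingredient is a property that hyperbolic and asymptotically stable equilibria share.
Near $x_*$, each solution of the disturbed system $\dot x=f(x)+d(t)$ should stay within $\gamma(\|d\|_\infty)$ of a solution of \eqref{eq:ode} that depends on it continuously, for a gain $\gamma$ independent of the time horizon.
We call such equilibria \emph{robust}.
Suppose that $x_*$ is an isolated invariant set, as it must be to be linearizable.
We prove that robustness is equivalent to linearizability if $n\leq 4$, and that in every dimension it is equivalent to linearizability of \eqref{eq:ode} with six decoupled linear equations appended.
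The only obstruction to removing these equations is that the incoming or the outgoing trajectories may fail to form a sphere.
This obstruction occurs for $C^\infty$ vector fields in each dimension $n\geq 5$.

The saddle case goes back to a conjecture of Coleman, reformulated by Wilson \cite{Wil78}, according to which an equilibrium having the isolating block of a linear saddle also has its phase portrait.
Neumann disproved the conjecture \cite{Neu80}, and Walker found a necessary condition in terms of foliations \cite{Wal80}.
In the hyperbolic case, Zgliczy\'nski derived the Hartman-Grobman theorem from shadowing and quadratic cone conditions \cite{Zgl17}.
Shadowing near nonhyperbolic fixed points was studied by Petrov and Pilyugin \cite{PP14}.
For a class of nonhyperbolic planar maps, Jin, Meng, and Zhou proved both shadowing and conjugacy to a product map \cite{JMZ25}.
Continuous versions of shadowing appear in \cite{Lee03}.
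We know of no earlier result deducing linearizability from a shadowing property without hypotheses on the form of $f$.

Shadowing does not directly produce a conjugacy, because a finite disturbed trajectory has many shadows and nothing makes the choice among them injective.
Instead we show that the trajectories that take a long time to pass $x_*$ form a uniformly locally contractible manifold, and we straighten that manifold using controlled topology.
This use of uniform local contractibility is borrowed from the finiteness theorems of Grove, Petersen, and Wu \cite{GPW90} and Ferry \cite{Fer94} in metric geometry.
For sinks and sources we rely on \cite{KS25}.

Theorems~\ref{th:main} and~\ref{th:stable} contain the characterization, and Theorem~\ref{th:global} is a global consequence with an explicit hypothesis.
Theorem~\ref{th:stable} also bears on the existence of finite-dimensional Koopman models (Remark~\ref{rem:koopman}), a problem treated for compact invariant sets and basins of attraction in \cite{KA24}.

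\section{Results}\label{sec:results}

Throughout, $f$ is a uniquely integrable continuous vector field on an $n$-dimensional $C^\infty$ manifold $M$, and $f(x_*)=0$.
Distances are measured in a chart centered at $x_*$, whose choice does not matter.
A continuous map is \emph{equivariant} if it sends each trajectory lying in its domain to a trajectory, preserving time.
Thus $x_*$ is linearizable if there is an equivariant homeomorphism from a neighborhood of $x_*$ onto a neighborhood of $0$ for a system $\dot y=Ay$, where $A\in\R^{n\times n}$ has no eigenvalue on the imaginary axis.

The \emph{defect} of a $C^1$ curve $\xi\colon[0,T]\to M$ near $x_*$ is $\delta(\xi)\coloneqq\max_t|\dot\xi(t)-f(\xi(t))|$.
It is the size of the disturbance that produces $\xi$.
Curves are topologized by their durations $T>0$ together with the $C^1$ norm after rescaling to $[0,1]$.
Recall that $\gamma\colon[0,\infty)\to[0,\infty)$ is of class $\mathcal K$ if it is continuous, strictly increasing, and zero at $0$.

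\begin{Def}
The equilibrium $x_*$ is \emph{robust} if there are a neighborhood $U$ of $x_*$, a number $\delta_0>0$, a class $\mathcal K$ function $\gamma$, and a continuous map $S$ assigning to each curve $\xi\colon[0,T]\to U$ with $\delta(\xi)<\delta_0$ a trajectory $S\xi\colon[0,T]\to M$ of \eqref{eq:ode} such that
\begin{equation}\label{eq:gain}
|S\xi(t)-\xi(t)|\leq\gamma(\delta(\xi))\quad\text{for all }t\in[0,T].
\end{equation}
\end{Def}

Note that \eqref{eq:gain} forces $S\xi=\xi$ when $\xi$ is a trajectory.

We call $x_*$ \emph{isolated} if it is an isolated invariant set, meaning that some closed ball $B$ about $x_*$ contains no trajectory defined on all of $\R$ other than $x_*$ itself.
In that case let $W^+$ and $W^-$ be the sets of points whose forward, respectively backward, trajectories stay in $B$.
The \emph{link} $L^\pm$ is the quotient of $W^\pm\setminus\{x_*\}$ obtained by identifying any two points that lie on one such half-trajectory.
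The links are compact, and up to homeomorphism they depend only on the local conjugacy class of $x_*$ (see \S\ref{sec:proofs}).
We count the empty set as a sphere of dimension $-1$.

\begin{Th}\label{th:main}
The equilibrium $x_*$ is linearizable if and only if it is isolated and robust and both of its links are homeomorphic to spheres.
If $n\leq4$, it is linearizable if and only if it is isolated and robust.
\end{Th}

Allowing extra dimensions removes the condition on the links.

\begin{Th}\label{th:stable}
For every $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The equilibrium $x_*$ is isolated and robust.
\item[(b)] The equilibrium $(x_*,0,0)$ is linearizable for the system
\[
\dot x=f(x),\qquad \dot v=-v,\qquad \dot w=w,\qquad v,w\in\R^3.
\]
\item[(c)] There are a hyperbolic linear system on some $\R^N$, an equivariant map $\iota$ from a neighborhood of $x_*$ to $\R^N$, and an equivariant map $\pi$ from a neighborhood of $0\in\R^N$ to $M$, such that $\pi\circ\iota=\id$.
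\end{enumerate}
\end{Th}

In the next theorem, robustness comes from an inequality for $f$.
No differentiability, exponential rate, or closeness to a linear system is assumed.

\begin{Th}\label{th:global}
Let $f$ be a locally Lipschitz vector field on an open set $\Omega\subset\R^n$ containing $0$, with $f(0)=0$.
Suppose that an invertible symmetric matrix $Q$, of any signature, satisfies
\begin{equation}\label{eq:monotone}
(x-y)^\top Q\,(f(x)-f(y))<0\quad\text{for all distinct }x,y\in\Omega.
\end{equation}
Then $0$ is linearizable.
If $\Omega=\R^n$ and $f$ is complete with flow $\Phi$, there is a homeomorphism $h\colon\R^n\to\R^n$ such that
\[
\Phi^t=h^{-1}\circ e^{-Qt}\circ h\quad\text{for all }t\in\R.
\]
\end{Th}

\begin{Rem}
Condition \eqref{eq:monotone} holds near every hyperbolic equilibrium of a $C^1$ vector field, as one sees by solving Lyapunov equations on the stable and unstable subspaces.
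It also holds, with $Q=\mathrm{diag}(I,-I)$, for $f=-\nabla F$ whenever $F(a,b)$ is $C^2$, strictly convex in $a$, and strictly concave in $b$.
The critical point of $F$ may be arbitrarily degenerate.
\end{Rem}

\begin{Rem}\label{rem:koopman}
Condition (c) describes an exact Koopman autoencoder, in which $\iota$ encodes trajectories as linear ones and $\pi$ decodes every small linear trajectory as a trajectory of \eqref{eq:ode}.
By Theorem~\ref{th:stable}, if one exists for some $N$, then one exists with $N=n+6$ and with latent eigenvalues $\pm1$.
If $n\leq 4$, then $N=n$ suffices.
\end{Rem}

Two examples show that the hypotheses are needed.
By \cite{KS25}, multiplying a vector field by a function that is positive off $x_*$ cannot destroy the linearizability of a sink.
Saddles behave differently.

\begin{Prop}\label{prop:cubic}
For all sufficiently small $\eta>0$, the origin is not robust, and hence not linearizable, for the cubic vector field
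\[
f(x)=\big((x_1-x_3)^2+x_2^2+\eta x_3^2\big)\,(-x_1-x_2,\;x_1-x_2,\;x_3)
\]
on $\R^3$, although $f$ has the same oriented orbits as a hyperbolic linear system.
\end{Prop}

\begin{Prop}\label{prop:exotic}
For every $n\geq5$ there is a $C^\infty$ vector field $f$ on $\R^n$ whose equilibrium at the origin is not linearizable, but becomes linearizable when one scalar equation $\dot v=-v$ is appended.
In particular, this equilibrium is isolated and robust.
\end{Prop}

\section{Proofs}\label{sec:proofs}

We start by listing the topological results to be used.
An \emph{ENR} is a retract of an open subset of a Euclidean space, or equivalently a locally compact, locally contractible subset of one.
A \emph{generalized $m$-manifold} is an ENR $X$ whose integral local homology $H_*(X,X\setminus\{x\})$ at every point is that of $\R^m$.
A map $g\colon\Sph^m\to\Sph^m$ is a \emph{$\delta$-equivalence} if there are a map $g'$, a homotopy $gg'\simeq\id$ whose tracks have diameter less than $\delta$, and a homotopy $g'g\simeq\id$ whose tracks have $g$-images of diameter less than $\delta$.

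\begin{enumerate}
\item[(T1)] For $m\geq1$ and $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-equivalence of $\Sph^m$ is within $\varepsilon$ of a homeomorphism.
This is a case of the $\alpha$-approximation theorem \cite{CF79,FW91,Jak83,Jak88}, stated for all dimensions in \cite[Thm~4.7]{LN22}.
\item[(T2)] Let $O$ be an open subset of a metrized manifold $Y$, let $C\subset O$ be compact, and let embeddings $e_j\colon O\to Y$ converge uniformly to the inclusion.
For large $j$ there are homeomorphisms $\theta_j$ of $Y$ that equal $e_j$ on $C$, equal $\id$ off $O$, and converge uniformly to $\id$ \cite[Thm~5.1]{EK71}.
\item[(T3)] Suppose that the local homology of an ENR is, at each point, either that of $\R^{m+1}$ or zero.
If the points of the second kind form a nonempty ENR, they form a generalized $m$-manifold \cite{Mit90}.
\item[(T4)] Generalized manifolds of dimension at most $2$ are manifolds \cite[Ch.~IX]{Wld49}.
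If a product of two nonempty spaces is a generalized manifold, so are the factors, and the dimensions add \cite{Ray60}.
\item[(T5)] A connected generalized manifold $X$ has a Quinn index $i(X)\in1+8\Z$, which in dimensions below $5$ we take to mean $i(X\times\R^5)$.
It equals $1$ for manifolds, is unchanged on passing to connected open subsets, and is multiplicative under products \cite{Qui87}.
If $i(X)=1$, then $X\times\R^2$ is a manifold, by Quinn's resolution theorem \cite{Qui87} and theorems of Edwards and Daverman \cite[\S\S24, 26]{Dav86}.
\end{enumerate}

For local statements we may cut $f$ off and assume that it has compact support in $M=\R^n$, with $x_*=0$ and flow $\Phi$.
The necessity of robustness is proved first.

\begin{Lem}\label{lem:necessary}
Condition (c) of Theorem~\ref{th:stable} implies condition (a).
\end{Lem}

\begin{proof}
Let the linear system be $\dot y=Ay$, with stable and unstable projections $P^+$ and $P^-$.
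Its only bounded complete trajectory is $0$.
Since $\iota$ is injective and equivariant, $\iota(0)=0$ and the equilibrium is isolated.

Let $U$ be a small ball and let $\xi\colon[0,T]\to U$ have defect $\delta$.
By the Arzel\`a-Ascoli theorem and unique integrability, $|\xi(t+\sigma)-\Phi^\sigma(\xi(t))|\to0$ as $\delta\to0$, uniformly in $\xi$, $t$, and $\sigma\in[0,1]$.
So $\zeta\coloneqq\iota\circ\xi$ satisfies $|\zeta(t+\sigma)-e^{A\sigma}\zeta(t)|\leq\omega(\delta)$ for a class $\mathcal K$ function $\omega$.
Put
\[
y(t)\coloneqq e^{At}P^+\zeta(0)+e^{A(t-T)}P^-\zeta(T).
\]
Summing a geometric series forward from $0$ for $P^+\zeta$, and backward from $T$ for $P^-\zeta$, gives $|y-\zeta|\leq C\omega(\delta)$ with $C$ depending only on $A$.
If $U$ and $\delta$ are small, $y$ stays in a fixed compact ball in the domain of $\pi$.
Then $S\xi\coloneqq\pi\circ y$ is a trajectory depending continuously on $\xi$, and \eqref{eq:gain} follows from $\xi=\pi\circ\zeta$ and the uniform continuity of $\pi$.
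\end{proof}

Now suppose that $0$ is isolated, and let $B$ be a small closed ball about it.
A \emph{segment} is a triple $(x,y,T)$ with $T>0$ and $y=\Phi^T(x)$, identified with the trajectory on $[0,T]$ from $x$ to $y$.

\begin{Lem}\label{lem:middle}
For each $\varepsilon>0$ there is $T_\varepsilon$ such that any trajectory lying in $B$ during $[t-T_\varepsilon,t+T_\varepsilon]$ has $|x(t)|<\varepsilon$.
Moreover, two segments in $B$ of equal duration are uniformly close if their initial points and their final points are close enough, with estimates independent of the duration.
\end{Lem}

\begin{proof}
If the first claim failed, a limit of counterexamples would be a nonzero complete trajectory in $B$.
For the second, use the uniform continuity of $\Phi$ on $[-T_\varepsilon,T_\varepsilon]\times B$ near the two ends and the first claim in between.
\end{proof}

If $B$ is small enough, there is a continuous function $V\colon B\to\R$ with $V(0)=0$ that strictly decreases along nonconstant trajectories in $B$ \cite{WY73,Con78}.
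The sets $W^\pm$ are compact.
By Lemma~\ref{lem:middle}, $\Phi^{\pm t}\to0$ uniformly on $W^\pm$ as $t\to\infty$, so $\pm V>0$ on $W^\pm\setminus\{0\}$.
Fix $c>0$ with $W^\pm\cap\{|V|\leq c\}\subset\frac14B$.
A nonzero point of $W^+$ with $V<c$, followed backward, remains in $W^+\cap\frac14B$ until $V=c$, and it reaches this level because $0$ is isolated.
The same holds for $W^-$ with time reversed.
We may therefore write
\[
L^\pm=W^\pm\cap\{V=\pm c\},\qquad C^\pm\coloneqq W^\pm\cap\{|V|<c\}.
\]
The map $(t,p)\mapsto\Phi^{\pm t}(p)$, $t>0$, identifies $C^\pm$ with the open cone on $L^\pm$, with vertex $0$ at $t=\infty$.
The germs of $W^\pm$ at $0$ do not depend on $B$, so the links are local conjugacy invariants.

If $L^-$ is empty, then $0$ is asymptotically stable.
Indeed, if trajectories starting arbitrarily near $0$ left a fixed small ball, their first exit points would accumulate at a point of $W^-\setminus\{0\}$.
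Thus $0$ is stable, and it attracts by Lemma~\ref{lem:middle}.
In this case $0$ is linearizable by \cite[Thm~1]{KS25}.
Reversing time gives the same conclusion when $L^+$ is empty.

When $0$ is also robust, we take $B\subset U$ and use $S$ in two ways.

\emph{Interpolation.}
Two segments $x(\cdot),x'(\cdot)$ in $B$ with equal durations and nearby endpoints are joined by the path of segments $\theta\mapsto S((1-\theta)x+\theta x')$, $\theta\in[0,1]$.
This path depends continuously on the two segments.
By Lemma~\ref{lem:middle}, the uniform continuity of $f$, and \eqref{eq:gain}, it stays uniformly close to them, with estimates independent of the duration.

\emph{Splicing.}
Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.
Suppose that $\Phi^t(x)$ and $\Phi^{-t}(y)$ lie in $B$ for $0\leq t\leq T$.
The curve
\[
\xi(t)=\chi(t-T/2)\,\Phi^t(x)+\big(1-\chi(t-T/2)\big)\,\Phi^{t-T}(y),\qquad 0\leq t\leq T,
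\]
lies in $B$, and by Lemma~\ref{lem:middle} its defect tends to $0$ uniformly as $T\to\infty$.
For large $T$, let $G(x,y,T)$ be the segment $S\xi$.
Then $G$ is continuous, $|G(x,y,T)-(x,y,T)|\to0$ uniformly as $T\to\infty$, and $G(x,y,T)=(x,y,T)$ if $y=\Phi^T(x)$.

\begin{Lem}\label{lem:cones}
Let $0$ be isolated and robust.
Then $C^+$ and $C^-$ are generalized manifolds of dimensions $s$ and $u$ with $s+u=n$, and $C^\pm\times\R^2$ are manifolds.
\end{Lem}

\begin{proof}
Let $W^\pm_\circ\subset W^\pm$ consist of the points whose half-trajectories lie in $\inte B$.
By Lemma~\ref{lem:middle} it is open in $W^\pm$, and it contains $C^\pm$ as an open subset.

\emph{Step 1: $W^\pm_\circ$ is an ENR.}
The hypotheses are invariant under time reversal, and the flow carries a neighborhood of any point of $W^+_\circ$ onto an open subset of $W^+$ arbitrarily near $0$.
So it is enough to show that $W^+$ is an ENR near $0$.

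Let $0<\rho_0<\rho_1<\cdots$ converge to the radius of $B$.
By Lemma~\ref{lem:middle},
\[
\eta(T)\coloneqq T^{-1}+\sup\{|\Phi^t(x)|:t\geq T-1,\ \Phi^{[0,t+T]}(x)\subset B\}
\]
tends to $0$ as $T\to\infty$.
For a sequence $2\leq T_0<T_1<\cdots$ tending to infinity, put
\[
A_k\coloneqq\{x:|\Phi^t(x)|<\rho_k\text{ for }0\leq t\leq3T_k\}.
\]
Choose a continuous $\varphi_k\colon\R^n\to[0,1]$ that equals $1$ on $W^+$ and vanishes off the open set where $|\Phi^t(x)|<\eta(T_k)$ for all $t\in[T_k-1,3T_{k+1}]$.
For $x\in A_k$ consider
\[
\xi(t)=\big(\varphi_k(x)+(1-\varphi_k(x))\chi(t-T_k)\big)\,\Phi^t(x),\qquad0\leq t\leq3T_{k+1}.
\]
This curve is a trajectory until time $T_k-1$.
After that, $|\Phi^t(x)|<\eta(T_k)$ wherever the scalar factor is nonzero.
So $\delta(\xi)$ has a bound that depends only on $T_k$ and tends to $0$ as $T_k\to\infty$.
Take each $T_k$ so large that $\eta(T_k)<\rho_0$, $\delta(\xi)<\delta_0$, and $\gamma(\delta(\xi))<\rho_{k+1}-\rho_k$.

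Then $r_k(x)\coloneqq S\xi(0)$ defines a continuous map $A_k\to A_{k+1}$ that moves points less than $\rho_{k+1}-\rho_k$ and fixes $W^+\cap A_k$.
The compositions $r_k\circ\cdots\circ r_0$ converge uniformly to a map $r\colon A_0\to W^+$ fixing $W^+\cap A_0$.
Hence $W^+\cap A_0$ is a retract of the open set $r^{-1}(A_0)$.

\emph{Step 2: the space of segments.}
Let $Z\subset B\times B\times(1,\infty]$ be the union of $Z_\infty\coloneqq W^+_\circ\times W^-_\circ\times\{\infty\}$ and the set of segments in $\inte B$ of duration greater than $1$.
By Lemma~\ref{lem:middle}, $Z$ is open in the compact set defined in the same way with $B$ in place of $\inte B$ and $T\geq1$.
So $Z$ is locally compact.
The coordinates $(x,T)$ show that $Z\setminus Z_\infty$ is an $(n+1)$-manifold.

Set $G(x,y,\infty)\coloneqq(x,y,\infty)$.
For large $T$ and small $\theta\geq0$, define
\[
F_\theta(x,y,T)\coloneqq G(x,y,\min\{T,1/\theta\}).
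\]
This is jointly continuous, $F_0=\id$, and $F_\theta$ misses $Z_\infty$ for $\theta>0$.
Fix $z_0\in Z_\infty$.
For $(z,\theta)$ near $(z_0,0)$, the spliced curves lie in a fixed compact subset of $\inte B$ and have small defect, so $F_\theta(z)\in Z$.
Given a neighborhood $P$ of $z_0$, there are thus a neighborhood $P'$ of $z_0$ and $\theta_0>0$ with $F_\theta(P')\subset P$ for $0\leq\theta\leq\theta_0$.
Shrinking $P'$, we may assume that $F_{\theta_0}(P')$ lies in a Euclidean ball in $P\setminus Z_\infty$.
Therefore $Z$ is locally contractible, and so it is an ENR.

The inclusion $(P',P'\setminus\{z_0\})\to(Z,Z\setminus\{z_0\})$ is a homology isomorphism by excision, and $F$ deforms it through maps of pairs to a map into $Z\setminus\{z_0\}$.
Hence the local homology of $Z$ vanishes at $z_0$.
By Step~1 and (T3), $Z_\infty$ is a generalized $n$-manifold.
So is its open subset $C^+\times C^-$, and (T4) gives the first claim.

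\emph{Step 3: the index.}
Attach a collar $Z_\infty\times[0,1)$ to $Z$ along $Z_\infty$.
Both pieces have zero local homology along $Z_\infty$, so the Mayer-Vietoris sequence shows that their union is a generalized $(n+1)$-manifold.
The component containing $C^+\times C^-\times(0,1)$ also contains an open subset of the manifold $Z\setminus Z_\infty$.
By (T5), $i(C^+)\,i(C^-)=1$.
Since $-1\notin1+8\Z$, both indices equal $1$, and (T5) completes the proof.
\end{proof}

Since $C^+\setminus\{0\}\cong L^+\times\R$, it follows from Lemma~\ref{lem:cones} and (T4) that $L^+$ is a compact generalized $(s-1)$-manifold.
The local homology at the vertex shows that $L^+$ has the homology of $\Sph^{s-1}$.
By (T4) again,
\begin{equation}\label{eq:low}
L^+\cong\Sph^{s-1}\text{ if }s\leq3,\qquad\text{and likewise}\qquad L^-\cong\Sph^{u-1}\text{ if }u\leq3.
\end{equation}

At this point Theorem~\ref{th:stable} reduces to Theorem~\ref{th:main}.

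\begin{proof}[Proof of Theorem~\ref{th:stable}]
If (b) holds with conjugacy $h$, let $\iota(x)=h(x,0,0)$ and let $\pi$ be the first component of $h^{-1}$.
This gives (c), which implies (a) by Lemma~\ref{lem:necessary}.

Assume (a).
The appended linear system is isolated and robust by Lemma~\ref{lem:necessary}, and both properties pass to products.
The links of the product are the joins $L^\pm*\Sph^2$.
The join $L^+*\Sph^2$ is covered by open sets homeomorphic to $C^+\times\Sph^2$ and $L^+\times\R^3$, so it is a closed $(s+2)$-manifold by Lemma~\ref{lem:cones}.
If $s\leq3$, it is a sphere by \eqref{eq:low}.
Otherwise it is a simply connected homology sphere of dimension at least $6$, hence a sphere by the topological Poincar\'e theorem \cite{New66}.
The same applies to $L^-*\Sph^2$, and Theorem~\ref{th:main} gives (b).
\end{proof}

We turn to Theorem~\ref{th:main}.
Let $0$ be isolated, with both links nonempty.
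Put $L\coloneqq L^+\times L^-$ and $Y\coloneqq L\times\R\subset\R^{2n+1}$.
For a large $J$, let $E\subset\R^{2n+1}$ be the set of segments $(x,y,T)$ in $B$ with
\[
V(x)=c,\qquad V(y)=-c,\qquad T>J.
\]
We write $T(z)$ for the last coordinate of $z\in\R^{2n+1}$.
A \emph{straightening} is a continuous injection $H\colon L\times(J',\infty)\to E$, for some $J'$, such that $|H(z)-z|\to0$ as $T(z)\to\infty$.

\begin{Lem}\label{lem:conjugacy}
If a straightening exists, then there is an equivariant injection $k$ from a neighborhood of $(0,0)$ in $C^+\times C^-$, with the flow $\Phi\times\Phi$, into $\R^n$.
\end{Lem}

\begin{proof}
Put $k(a,0)=a$ and $k(0,b)=b$.
For $(p,q)\in L$ and large $t,t'$, write $H(p,q,t+t')=(x,y,T)$ and put
\[
k\big(\Phi^t(p),\Phi^{-t'}(q)\big)\coloneqq\Phi^t(x)=\Phi^{t-T}(y).
\]
Since $T-t=t'+o(1)$, this point lies on the segment $(x,y,T)$.
The map is equivariant because $t+t'$ is constant along the product flow.

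As $t'\to\infty$ with $t$ bounded, $x-p\to0$, so the first formula gives continuity at points $(a,0)$ with $a\neq0$.
The second formula gives continuity at points $(0,b)$ with $b\neq0$.
Lemma~\ref{lem:middle} gives continuity at $(0,0)$.

Follow a point of the image in both time directions within $B$.
It reaches both levels $V=\pm c$ exactly when it comes from a pair with both entries nonzero.
In that case it determines $(x,y,T)$ and $t$, and hence $p,q,t'$, because $H$ is injective.
Since also $C^+\cap C^-=\{0\}$, the map $k$ is injective.
\end{proof}

The next lemma is the main step.

\begin{Lem}\label{lem:straight}
If $0$ is isolated and robust and its links are nonempty manifolds, then a straightening exists.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:cones}, $Y$ is a manifold of dimension $m\coloneqq n-1\geq1$.

\emph{Step 1: properties of $E$.}
The set $E$ is closed in $\R^{2n}\times(J,\infty)$.
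We claim the following, for $J$ large.
\begin{enumerate}
\item[(E1)] For $z\in E$, $\dist(z,Y)\to0$ as $T(z)\to\infty$.
\item[(E2)] $E$ is an $m$-manifold, and each point of $L$ has an open neighborhood $\mathcal U\subset\R^{2n}$ such that $E\cap(\mathcal U\times\R)$ is homeomorphic to an open subset of $\R^m$.
\item[(E3)] There is a continuous map $\psi\colon L\times(J',\infty)\to E$, for some $J'$, with $|\psi(z)-z|\to0$ as $T(z)\to\infty$.
\item[(E4)] Any two sufficiently close points $z,z'\in E$ with $T(z)>J+1$ are joined by a path $\theta\mapsto\lambda(z,z',\theta)$ in $E$, where $\lambda$ is continuous and $|\lambda(z,z',\theta)-z|\to0$ uniformly as $|z-z'|\to0$.
\end{enumerate}
Property (E1) follows from compactness.
With Lemma~\ref{lem:middle}, it shows that the segments in $E$ lie in $\frac12B$.
Since $V$ is strictly decreasing along them, $(x,y,T)\mapsto x$ is a homeomorphism from $E$ onto an open subset of $V^{-1}(c)\cap\inte B$.
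Sliding along trajectories identifies this level set locally with a hyperplane transverse to $f$.
This proves (E2).

For $x$ near $L^\pm$, let $t^\pm(x)$ be the unique small time at which $V(\Phi^t(x))=\pm c$.
These functions are continuous.
A long segment with endpoints near $L$ can therefore be trimmed to
\[
\Pi(x,y,T)\coloneqq\big(\Phi^{t^+(x)}(x),\ \Phi^{t^-(y)}(y),\ T-t^+(x)+t^-(y)\big)\in E.
\]
Then $\psi\coloneqq\Pi\circ G$ satisfies (E3).
For (E4), extend or shorten $z'$ to the duration of $z$, interpolate, and apply $\Pi$.

Let $\mathbf e$ be the last coordinate vector of $\R^{2n+1}$ and put $E_j\coloneqq E-j\mathbf e$ for integers $j$.
Let $\psi_j(z)\coloneqq\psi(z+j\mathbf e)-j\mathbf e$, and continue to write $\lambda$ for the translated paths.
An \emph{approximation} over an open set $A\subset Y$ is a sequence of embeddings $h_j\colon A\to E_j$, defined for large $j$, that converges uniformly to the inclusion of $A$ in $\R^{2n+1}$.

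\emph{Step 2: approximations exist locally.}
Fix a point of $Y$ and a corresponding $\mathcal U$ from (E2).
Identify a neighborhood of the point in $Y\cap(\mathcal U\times\R)$ with $\R^m$, taking the point to the origin.
Let $\|\cdot\|$ be the norm and $D$ the closed unit ball of this chart.
Let $r$ retract a neighborhood of $Y$ onto $Y$, and let $N\subset\mathcal U\times\R$ be a compact neighborhood of $D$ in $\R^{2n+1}$ on which $r$ is defined.
By (E1),
\begin{equation}\label{eq:retraction}
\sup\{|r(z)-z|:z\in E_j\cap N\}\to0.
\end{equation}
For large $j$, the sets
\[
K_j(\rho)\coloneqq\{z\in E_j\cap N:r(z)\in\rho D\},\qquad0\leq\rho\leq1,
\]
are therefore compact subsets of $\inte N$.
Using (E2), regard $E_j\cap(\mathcal U\times\R)$ as an open subset of $\R^m\subset\Sph^m$.
Let $\kappa\colon Y\to\inte D\cup\{\infty\}\cong\Sph^m$ collapse the complement of $\inte D$.
Define a continuous map
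\[
g_j\colon\Sph^m\to\Sph^m,\qquad g_j=\kappa\circ r\text{ on }K_j(1),\qquad g_j=\infty\text{ elsewhere}.
\]
Since $g_j\circ\psi_j\to\kappa$ uniformly on $D$, the images of the $g_j$ become dense.
We claim:
\begin{enumerate}
\item[($*$)] Every neighborhood $P$ of a point $y\in\Sph^m$ contains a neighborhood $P'$ of $y$ such that, for all large $j$, the inclusion $g_j^{-1}(P')\to g_j^{-1}(P)$ is nullhomotopic.
\end{enumerate}

For $y\neq\infty$, this follows from \eqref{eq:retraction} by using (E4) to contract $g_j^{-1}(P')$ to one of its points.
For $y=\infty$, fix $\frac12<\rho<\rho_1<\rho_2<1$.
We must contract $\Sph^m\setminus K_j(\rho_2)$ within $\Sph^m\setminus K_j(\rho)$.

By \eqref{eq:retraction} and (E4), for large $j$ the set $K_j(0)$ lies in a single component $O$ of the open set $\{z\in K_j(1):\|r(z)\|<\frac12\}$.
By smooth approximation and Sard's theorem, we can change the $\R^m$-valued map $r$ on a compact subset of $O$ so that it has finitely many zeros.
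As $O$ is connected, these zeros lie in the interior of an embedded closed $m$-ball in $O$, with center $b$.
On that ball, replace the map by the extension of its boundary values that is constant along radii.
The result is a map $r'\colon K_j(1)\setminus\{b\}\to\R^m\setminus\{0\}$ that equals $r$ wherever $\|r\|\geq\frac12$.
Define $\beta\colon\Sph^m\setminus\{b\}\to\Sph^m$ by
\[
\beta(z)=
\begin{cases}
\psi_j\big(\rho_1r'(z)/\|r'(z)\|\big),&z\in K_j(\rho_1),\\[2pt]
\lambda\Big(\psi_j(r(z)),\,z,\,\dfrac{\|r(z)\|-\rho_1}{\rho_2-\rho_1}\Big),&z\in K_j(\rho_2)\setminus K_j(\rho_1),\\[6pt]
z,&z\notin K_j(\rho_2).
\end{cases}
\]
The formulas agree where $\|r\|=\rho_1$ and where $\|r\|=\rho_2$, so $\beta$ is continuous.
By (E3), (E4), and \eqref{eq:retraction}, the values in the first two cases satisfy $\|r(\beta(z))\|\geq\rho_1-o(1)$.
So for large $j$ the image of $\beta$ misses $K_j(\rho)$.
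The inclusion in question thus factors through the contractible space $\Sph^m\setminus\{b\}$, which proves ($*$).

By compactness of $\Sph^m$, for each $\varepsilon>0$ there is now an $\varepsilon'>0$ such that, for large $j$, the $g_j$-preimage of any set of diameter less than $\varepsilon'$ contracts in the preimage of a set of diameter less than $\varepsilon$.
We apply this at finitely many successive scales, as in \cite{Pet90}.
Triangulate the target finely, send each vertex to a point whose $g_j$-image is near it, and extend over one skeleton at a time.
This gives $g_j'$ with $g_jg_j'$ close to $\id$, hence homotopic to $\id$ along short geodesics.
The same induction over the cells of $\Sph^m\times[0,1]$, for a fine triangulation of the domain, gives a homotopy $g_j'g_j\simeq\id$ whose tracks have small $g_j$-images.
So $g_j$ is a $\delta_j$-equivalence with $\delta_j\to0$.

By (T1) there are homeomorphisms $\hat g_j$ of $\Sph^m$ whose distance from $g_j$ tends to $0$.
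On $\frac12\inte D$, put $h_j\coloneqq\hat g_j^{-1}\circ\kappa$.
Then $g_jh_j\to\kappa$ uniformly, so $h_j$ eventually takes values in $K_j(1)$ and $rh_j\to\id$.
By \eqref{eq:retraction}, $(h_j)$ is an approximation.

\emph{Step 3: patching.}
Let $(h_j)$ and $(h_j')$ be approximations over $A$ and $A'$, and let $D_1\subset A$ and $D_2\subset A'$ be compact.
Let $O$ be an open neighborhood of $D_1\cap D_2$ with compact closure in $A\cap A'$, and let $D_3\subset A'$ be a compact neighborhood of that closure.

For large $j$ and $z\in O$, the path from $h_j'(z)$ to $h_j(z)$ given by (E4) is too short to meet $h_j'(\partial D_3)$.
By invariance of domain, $h_j'(\inte D_3)$ is open in $E_j$, and its frontier lies in $h_j'(\partial D_3)$.
So it contains $h_j(z)$.
Thus the maps $(h_j')^{-1}h_j$ are embeddings of $O$, and they converge uniformly to the inclusion.
By (T2) there are homeomorphisms $\theta_j\to\id$ of $Y$ with
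\begin{equation}\label{eq:patch}
h_j'\theta_j=h_j\text{ on }D_1\cap D_2,\qquad\theta_j=\id\text{ off }O.
\end{equation}
The maps equal to $h_j$ on $D_1$ and to $h_j'\theta_j$ on $D_2$ converge uniformly to the inclusion.
For large $j$ they are injective on any given compact subset of $\inte D_1\cup\inte D_2$, since two points of it with the same image are so close that both lie in $D_1$ or both lie in $D_2$.
By Step~2 and induction, every compact subset of $Y$ has a neighborhood with an approximation.

\emph{Step 4: passing to infinity.}
Take an approximation $(h_j)$ over $L\times(-2,2)$.
Then $h_j'(z)\coloneqq h_{j+1}(z-\mathbf e)+\mathbf e$ is an approximation over $L\times(-1,3)$.
Choose $\theta_j$ as in \eqref{eq:patch} for $D_1=L\times[-1,0.6]$, $D_2=L\times[0.4,2]$, and $O=L\times(0.3,0.7)$.
For large $j$, define
\[
H(z)\coloneqq h_j'\theta_j(z-j\mathbf e)+j\mathbf e\qquad\text{on the slab }L\times[j+0.4,\,j+1.6].
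\]
On the overlap $L\times[j+0.4,j+0.6]$, the formulas for $j-1$ and $j$ both give $h_j(z-j\mathbf e)+j\mathbf e$.
So $H$ is continuous and injective on each slab, and $|H(z)-z|\to0$.
Once $|H(z)-z|<0.1$, any two points with the same image lie in a common slab.
Hence $H$ restricts to a straightening.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A linearizable equilibrium is isolated and robust by Lemma~\ref{lem:necessary}, and its links are those of a linear system, which are spheres.

Conversely, let $0$ be isolated and robust.
We have seen that it is linearizable if a link is empty, so assume that $s,u\geq1$.
If $n\leq4$, then $s,u\leq3$, and the links are spheres by \eqref{eq:low}.
In general, when the links are spheres, $C^+\times C^-$ is equivariantly homeomorphic to a product of open balls in $\R^s\times\R^u=\R^n$ with the flow
\[
\Lambda^t(a,b)\coloneqq(e^{-t}a,e^tb).
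\]
Lemmas~\ref{lem:straight} and~\ref{lem:conjugacy} give an equivariant injection $k$ of a neighborhood of the origin into $\R^n$, with $k(0)=0$.
By invariance of domain, $k$ is a homeomorphism onto an open set, and $k^{-1}$ is the required conjugacy.
\end{proof}

For the global theorem we verify the hypotheses of Theorem~\ref{th:main} and then extend the conjugacy.

\begin{proof}[Proof of Theorem~\ref{th:global}]
In suitable linear coordinates $x=(a,b)\in\R^s\times\R^u$, we have $V(x)\coloneqq x^\top Qx=|a|^2-|b|^2$.
By \eqref{eq:monotone}, $V(x(t)-y(t))$ strictly decreases for any two distinct trajectories.
Let $B\subset\Omega$ be a closed ball about $0$ of radius $R$.
By LaSalle's principle, a complete trajectory in $B$ tends to $0$ in both time directions.
So $V$ is constant along it, and it is zero.
Thus $0$ is isolated.

\emph{Robustness.}
We claim that there is a class $\mathcal K$ function $\gamma$ such that a trajectory $x$ and a curve $\xi$, both in $B$ and defined on $[0,T]$, satisfy
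\begin{equation}\label{eq:bvp}
\max|x-\xi|\leq\gamma\big(\delta(\xi)+|x_a(0)-\xi_a(0)|+|x_b(T)-\xi_b(T)|\big).
\end{equation}
Otherwise there is a sequence of such pairs for which the argument of $\gamma$ tends to $0$ while the left side is at least some $\varepsilon>0$.
Shift time so that the maximum occurs at $0$ and pass to a limit.
This gives two distinct trajectories in $B$ on a closed interval $I$, with difference $\Delta$.
At a finite left end of $I$ we have $\Delta_a=0$, at a finite right end $\Delta_b=0$, and at an infinite end $\Delta\to0$ by Lemma~\ref{lem:middle}.
If $I$ is a point, then $\Delta=0$.
Otherwise $V(\Delta)$ strictly decreases from a nonpositive value to a nonnegative one.
Both cases are impossible, so \eqref{eq:bvp} holds.

Write $\sigma_+=\max\{\sigma,0\}$.
On the open set of $(x,\sigma)\in\R^n\times\R$ with $\Phi^{[0,\sigma_+]}(x)\subset\inte B$, define
\[
\Theta(x,\sigma)\coloneqq\big(x_a,\ \Phi^{\sigma_+}(x)_b,\ \sigma\big).
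\]
This map is injective by \eqref{eq:bvp}, so it is an open embedding.
Choose $\delta_0\in(0,R/4)$ with $\gamma(\delta_0)<R/4$, and let $\xi\colon[0,T]\to\frac12B$ have defect less than $\delta_0$.
The set of $\sigma\in[0,T]$ for which $(\xi_a(0),\xi_b(\sigma),\sigma)$ is in the image of $\Theta$ contains $0$ and is open.
It is closed because, by \eqref{eq:bvp}, the corresponding trajectories stay in $\frac34B$.
So it contains $T$.
The trajectory $S\xi$ determined by $\Theta^{-1}(\xi_a(0),\xi_b(T),T)$ depends continuously on $\xi$ and satisfies \eqref{eq:gain}.

\emph{The links.}
The same argument, comparing with $\xi=0$, shows that $(a,0,T)$ is in the image of $\Theta$ for $|a|<\delta_0$ and all $T\geq0$.
Letting $T\to\infty$ gives a point of $W^+$ with first component $a$.
For distinct $x,y\in W^+$, the quantity $V(\Phi^t(x)-\Phi^t(y))$ decreases to $0$, so $V(x-y)>0$.
Hence $W^+$ is the graph of a Lipschitz map $g$ over a neighborhood of $0\in\R^s$.
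The flow on it is that of the asymptotically stable Lipschitz system $\dot a=f_a(a,g(a))$, so $L^+\cong\Sph^{s-1}$ by \cite[Thm~1]{KS25}.
Likewise $L^-\cong\Sph^{u-1}$, and $0$ is linearizable by Theorem~\ref{th:main}.

\emph{Globalization.}
Let $\Omega=\R^n$ and let $f$ be complete.
It is enough to conjugate $\Phi$ to $\Lambda$, which is conjugate to $e^{-Qt}$.
If $Q$ is definite, this is \cite[Thm~2]{KS25}, applied to $f$ or $-f$.
So let $s,u\geq1$, and let $\Gamma$ be the cone $\{V=0\}$.

By \eqref{eq:monotone}, $\rho\mapsto x^\top Qf(\rho x)$ is strictly decreasing for each $x\neq0$.
Therefore $\dot V$ is bounded above by a negative constant outside each neighborhood of $0$.
In particular, crossing a fixed spherical shell about $0$ changes $V$ by at least a fixed amount, and a half-trajectory on which $V$ is bounded tends to $0$.
So each nonconstant trajectory does exactly one of three things: it tends to $0$ forward, it tends to $0$ backward, or it crosses $\Gamma\setminus\{0\}$, once and transversely.

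Let $k$ be the local conjugacy from $\Lambda$ to $\Phi$ given by Lemma~\ref{lem:conjugacy} for this $V$.
For small $z\in\Gamma\setminus\{0\}$, write $k(z)=\Phi^{\sigma(z)}(k_0(z))$ with $k_0(z)\in\Gamma$, and set $k_0(0)=0$.
The function $\sigma$ is continuous.
The map $k_0$ is continuous, at $0$ by the statement about shells, and it is injective because the straightening is.
Its image contains a neighborhood of $0$ in $\Gamma$.
Indeed, a small nonzero point of $\Gamma$ equals $k(a,b)$ with $a,b$ small and nonzero, and the $\Lambda$-trajectory of $(a,b)$ remains small until it meets $\Gamma$.

Thus $k_0$ maps the intersection of $\Gamma$ with a small open ball onto an open cone neighborhood of $0$ in $\Gamma$.
By Kwun's theorem \cite{Kwu64}, any two open cone neighborhoods of a point in a locally compact Hausdorff space are homeomorphic by a map that is the identity near the point.
Composing with such a map and with a radial rescaling that is the identity near $0$, we obtain a homeomorphism $K_0$ of $\Gamma$ that equals $k_0$ near $0$.
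Extend the germ of $\sigma$ at $0$ to a continuous function on $\Gamma\setminus\{0\}$, and define
\[
K(\Lambda^tz)\coloneqq
\begin{cases}
\Phi^{t+\sigma(z)}(K_0(z)),&z\in\Gamma\setminus\{0\},\\
\Phi^t(k(z)),&z=(a,0)\text{ or }(0,b)\text{ small}.
\end{cases}
\]
By the trichotomy above, $K$ is a bijection of $\R^n$ with $K\circ\Lambda^t=\Phi^t\circ K$.
It is continuous where $a,b\neq0$.
It equals $k$ near $0$, so by equivariance it is continuous at the remaining points too.
By invariance of domain, $K$ is a homeomorphism.
\end{proof}

It remains to justify the two examples.

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Let $m_\eta$ be the quadratic factor of $f$.
The orbits with $x_3>0$ and $(x_1,x_2)\neq0$ are the curves $\sigma\mapsto\rho\,\zeta_w(\sigma)$, where $\rho>0$, $w\in\R/2\pi\Z$, and
\[
\zeta_w(\sigma)=\big(e^{-\sigma}\cos(w+\sigma),\ e^{-\sigma}\sin(w+\sigma),\ e^\sigma\big).
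\]
Define continuous functions
\[
\tau(w)\coloneqq\int_\R\frac{d\sigma}{m_\eta(\zeta_w(\sigma))},\qquad\varphi(w)\coloneqq w+\tfrac12\log\tau(w).
\]
As $\eta\to0$, we have $\tau(0)\to\infty$ because $m_0(\zeta_0(\sigma))=O(\sigma^2)$.
Meanwhile $\tau(\pi)$ stays bounded, because $m_0(\zeta_\pi(\sigma))$ is positive and grows like $e^{2|\sigma|}$.
Fix $\eta$ so small that $\varphi(0)>\varphi(\pi)$.
Since $\varphi(2\pi)=\varphi(0)+2\pi$, there are $w_1\in(0,\pi)$ and $w_2\in(\pi,2\pi)$ with $\varphi(w_1)=\varphi(w_2)\in(\varphi(\pi),\varphi(0))$.
Modulo $2\pi$, the function $\varphi$ is nonconstant on each of the two arcs joining $w_1$ to $w_2$.

Fix a small $c>0$.
The segment of the orbit $(\rho,w)$ from $\{x_1^2+x_2^2=c^2\}$ to $\{x_3=c\}$ corresponds to $|\sigma|\leq\log(c/\rho)$.
Its duration is $T=\rho^{-2}(\tau(w)+o(1))$ as $\rho\to0$, uniformly in $w$.
So its initial polar angle is
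\begin{equation}\label{eq:angle}
w-\log(c/\rho)=\varphi(w)-\tfrac12\log T-\log c+o(1).
\end{equation}
For large $T$, choose such segments of duration exactly $T$ with $w=w_1$ and $w=w_2$.
By \eqref{eq:angle} their initial points are $o(1)$ apart, and both final points tend to $(0,0,c)$.

If the origin were robust, interpolation would join these two segments by a path of segments within $o(1)$ of them.
After its initial and final times are changed by $o(1)$, each segment on the path is of the kind just described.
By \eqref{eq:angle}, $w$ would then move continuously from $w_1$ to $w_2$ while $\varphi(w)$ stays within $o(1)$ of $\varphi(w_1)$ modulo $2\pi$.
This is impossible for large $T$, since $w$ must cover one of the two arcs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exotic}]
Let $X\subset\Sph^3$ be the Whitehead continuum.
It is the intersection of a nested sequence of smooth solid tori, each nullhomotopic in the interior of the one before.
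Let $\kappa\colon\Sph^3\to\Sigma\coloneqq\Sph^3/X$ be the quotient map, which is cell-like.
The space $\Sigma$ is not a manifold, but $\Sigma\times\R$ is one \cite{AR65,Dav86}.
A proper cell-like map between manifolds of the same dimension $\geq4$ can be approximated by homeomorphisms, to within any positive continuous error function \cite{Sie72,Qui82}.
In particular $\Sigma\times\R\cong\Sph^3\times\R$, so the suspension of $\Sigma$ is $\Sph^4$.
We first construct a vector field on $\R^5$ with $L^+\cong\Sigma$.

\emph{The phase space.}
Form $P$ from $\R^4\times\R$ by collapsing each set $\rho X\times\{0\}$, $\rho>0$, to its own point.
The flow $\Lambda^t(a,b)=(e^{-t}a,e^tb)$ descends to $P$.
The coordinates $(a/|a|,\,|a|b,\,\log|a|)$ identify the part of $P$ where $a\neq0$ with $P'\times\R$, where $P'\coloneqq(\Sph^3\times\R)/(X\times\{0\})$.
In these coordinates $\Lambda$ translates the last factor.

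A nullhomotopic circle in a $4$-manifold is smoothly unknotted.
So each of the solid tori, slightly thickened in $\Sph^3\times\R$, lies inside a smooth $4$-ball contained in a thickening of the one before.
Thus $X\times\{0\}$ is the intersection of a nested sequence of smooth $4$-balls.
By the disc theorem, the region between consecutive balls is diffeomorphic to $\Sph^3\times[0,1]$.
Hence $P'$ has a smooth structure for which the quotient map is a diffeomorphism off $X\times\{0\}$.
Together with the standard structure on $\{b\neq0\}$, this makes $P\setminus\{0\}$ a smooth manifold on which $\Lambda$ is generated by a smooth vector field $F$.

The quotient map $\R^5\setminus\{0\}\to P\setminus\{0\}$ is proper and cell-like, so $P\setminus\{0\}$ is homeomorphic to $\Sph^4\times\R$.
The latter has only one smooth structure up to diffeomorphism, because $\pi_4(\mathrm{Top}/\mathrm O)=0$ \cite{KiS77}.
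We may therefore identify $(P,0)$ with $(\R^5,0)$ by a homeomorphism that is a diffeomorphism off $0$.

\emph{The vector field.}
Let $\nu(a,b)$ be smooth and positive off the origin, homogeneous of degree one, dependent only on $|a|$ and $|b|$, and equal to $|a|$ where $|b|\leq|a|/2$.
It descends to a smooth function on $P\setminus\{0\}$.
Let $\mu=\sum_i\varepsilon_i\mu_i$, where $\mu_i$ is smooth and nondecreasing, equal to $0$ on $[0,2^{-i-1}]$ and to $1$ on $[2^{-i},\infty)$.
If the numbers $\varepsilon_i>0$ decrease fast enough, $f\coloneqq\mu(\nu)F$ extends to a $C^\infty$ vector field on $\R^5$ vanishing at $0$.
This equilibrium is isolated, and we may take $V=|a|^2-|b|^2$.
Its links are $L^+\cong\Sigma$ and $L^-\cong\Sph^0$, so it is not linearizable.

\emph{Appending one equation.}
Consider the orbit $\sigma\mapsto\rho(e^{-\sigma}p,\pm e^\sigma)$, where $p\in\Sph^3$.
The time it takes to pass from $V=c$ to $V=-c$ is the integral of $1/\mu(\rho\,\nu(e^{-\sigma}p,e^\sigma))$ over the interval $2\rho^2|\sinh2\sigma|\leq c$.
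This time depends only on $\rho$, and it increases strictly to infinity as $\rho$ decreases to $0$.
So $E$ is parametrized by $\Sph^3\times\Sph^0\times(J,\infty)$, and the point with parameters $(p,\pm,T)$ is within $o(1)$ of $(\kappa(p),\pm,T)\in Y$ as $T\to\infty$.
Approximate $\kappa\times\id\colon\Sph^3\times(J,\infty)\to\Sigma\times(J,\infty)$ by a homeomorphism, with error tending to $0$ as $T\to\infty$.
Its inverse gives a straightening.

The space $C^+\times C^-$ is homeomorphic to the open cone on the suspension of $\Sigma$, which is $\R^5$.
By Lemma~\ref{lem:conjugacy} and invariance of domain, the flow of $f$ is locally conjugate to the product flow on $C^+\times C^-$.
Appending $\dot v=-v$ replaces $C^+$ near its vertex by the contracting cone on the suspension of $\Sigma$, which is a linear sink on $\R^5$.
So the enlarged system is linearizable.

For $n>5$, append $\dot w=w$ with $w\in\R^{n-5}$ to this example, which leaves $L^+$ unchanged.
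In every case condition (c) of Theorem~\ref{th:stable} holds, so the equilibrium is isolated and robust.
\end{proof}

\section*{Additional Comments}

The conjugacies constructed here are only continuous.
For sinks in dimensions other than $5$, \cite{KS25} also obtains smoothness off the equilibrium, and we make no such claim for saddles.
Linear models with eigenvalues on the imaginary axis are also outside our scope, since their equilibria are not isolated invariant sets.

Kvalheim and Sontag ask how linearization extends to systems with disturbances.
We have not linearized the disturbed system itself.
Theorems~\ref{th:main} and~\ref{th:stable} give a different relation between the two subjects: up to the obstruction in Proposition~\ref{prop:exotic}, the response to small disturbances decides whether an isolated equilibrium of the undisturbed system is linearizable.

The proofs use the fact that $S$ fixes undisturbed trajectories.
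We do not know whether robustness can be replaced in Theorem~\ref{th:main} by local topological stability under autonomous $C^0$-small perturbations of $f$.

\begin{thebibliography}{GPW90}

\bibitem[AR65]{AR65}
J~J Andrews and L~Rubin, \emph{Some spaces whose product with $E^1$ is $E^4$}, Bull. Amer. Math. Soc. \textbf{71} (1965), 675--677.

\bibitem[CF79]{CF79}
T~A Chapman and S~Ferry, \emph{Approximating homotopy equivalences by homeomorphisms}, Amer. J. Math. \textbf{101} (1979), 583--607.

\bibitem[Col65]{Col65}
C~Coleman, \emph{Local trajectory equivalence of differential systems}, Proc. Amer. Math. Soc. \textbf{16} (1965), 890--892; addendum, \textbf{17} (1966), 770.

\bibitem[Con78]{Con78}
C~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics, vol.~38, American Mathematical Society, 1978.

\bibitem[Dav86]{Dav86}
R~J Daverman, \emph{Decompositions of manifolds}, Pure and Applied Mathematics, vol.~124, Academic Press, 1986.

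\bibitem[EK71]{EK71}
R~D Edwards and R~C Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[Fer94]{Fer94}
S~Ferry, \emph{Topological finiteness theorems for manifolds in Gromov-Hausdorff space}, Duke Math. J. \textbf{74} (1994), 95--106.

\bibitem[FW91]{FW91}
S~Ferry and S~Weinberger, \emph{Curvature, tangentiality, and controlled topology}, Invent. Math. \textbf{105} (1991), 401--414.

\bibitem[GPW90]{GPW90}
K~Grove, P~Petersen, and J-Y Wu, \emph{Geometric finiteness theorems via controlled topology}, Invent. Math. \textbf{99} (1990), 205--213; erratum, \textbf{104} (1991), 221--222.

\bibitem[Gro59]{Gro59}
D~M Grobman, \emph{Homeomorphism of systems of differential equations}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 880--881.

\bibitem[GSW99]{GSW99}
L~Gr\"une, E~D Sontag, and F~R Wirth, \emph{Asymptotic stability equals exponential stability, and ISS equals finite energy gain---if you twist your eyes}, Systems Control Lett. \textbf{38} (1999), 127--134.

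\bibitem[Har60]{Har60}
P~Hartman, \emph{A lemma in the theory of structural stability of differential equations}, Proc. Amer. Math. Soc. \textbf{11} (1960), 610--620.

\bibitem[Jak83]{Jak83}
W~Jakobsche, \emph{Approximating homotopy equivalences of surfaces by homeomorphisms}, Fund. Math. \textbf{118} (1983), 1--9.

\bibitem[Jak88]{Jak88}
W~Jakobsche, \emph{Approximating homotopy equivalences of $3$-manifolds by homeomorphisms}, Fund. Math. \textbf{130} (1988), 157--168.

\bibitem[JMZ25]{JMZ25}
M~Jin, S~Meng, and Y~Zhou, \emph{Dynamics near a class of nonhyperbolic fixed points}, arXiv:2502.17151 (2025).

\bibitem[KA24]{KA24}
M~D Kvalheim and P~Arathoon, \emph{Linearizability of flows by embeddings}, arXiv:2305.18288v6 (2024).

\bibitem[KiS77]{KiS77}
R~C Kirby and L~C Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies, vol.~88, Princeton University Press, 1977.

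\bibitem[KS25]{KS25}
M~D Kvalheim and E~D Sontag, \emph{Global linearization of asymptotically stable systems without hyperbolicity}, arXiv preprint (February 2025).

\bibitem[Kwu64]{Kwu64}
K~W Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math. Soc. \textbf{15} (1964), 476--479.

\bibitem[Lee03]{Lee03}
K~Lee, \emph{Continuous inverse shadowing and hyperbolicity}, Bull. Austral. Math. Soc. \textbf{67} (2003), 15--26.

\bibitem[LN22]{LN22}
A~Lytchak and K~Nagano, \emph{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. \textbf{24} (2022), 137--165.

\bibitem[Mit90]{Mit90}
W~J~R Mitchell, \emph{Defining the boundary of a homology manifold}, Proc. Amer. Math. Soc. \textbf{110} (1990), 509--513.

\bibitem[Neu80]{Neu80}
D~A Neumann, \emph{Topologically hyperbolic equilibria in dynamical systems}, J. Differential Equations \textbf{37} (1980), 49--59.

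\bibitem[New66]{New66}
M~H~A Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. (2) \textbf{84} (1966), 555--571.

\bibitem[Pet90]{Pet90}
P~Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

\bibitem[PP14]{PP14}
A~A Petrov and S~Yu Pilyugin, \emph{Shadowing near nonhyperbolic fixed points}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 3761--3772.

\bibitem[Qui82]{Qui82}
F~Quinn, \emph{Ends of maps. III. Dimensions $4$ and $5$}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem[Qui87]{Qui87}
F~Quinn, \emph{An obstruction to the resolution of homology manifolds}, Michigan Math. J. \textbf{34} (1987), 285--291.

\bibitem[Ray60]{Ray60}
F~Raymond, \emph{Separation and union theorems for generalized manifolds with boundary}, Michigan Math. J. \textbf{7} (1960), 7--21.

\bibitem[Sie72]{Sie72}
L~C Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology \textbf{11} (1972), 271--294.

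\bibitem[Wal80]{Wal80}
R~B Walker, \emph{Conjugacies of topologically hyperbolic fixed points: a necessary condition on foliations}, Global theory of dynamical systems, Lecture Notes in Math., vol.~819, Springer, 1980.

\bibitem[Wil78]{Wil78}
F~W Wilson, Jr, \emph{A reformulation of Coleman's conjecture concerning the local conjugacy of topologically hyperbolic singular points}, The structure of attractors in dynamical systems, Lecture Notes in Math., vol.~668, Springer, 1978, pp.~245--252.

\bibitem[Wld49]{Wld49}
R~L Wilder, \emph{Topology of manifolds}, American Mathematical Society Colloquium Publications, vol.~32, 1949.

\bibitem[WY73]{WY73}
F~W Wilson, Jr and J~A Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations \textbf{13} (1973), 106--123.

\bibitem[Zgl17]{Zgl17}
P~Zgliczy\'nski, \emph{Topological shadowing and the Grobman-Hartman theorem}, Topol. Methods Nonlinear Anal. \textbf{50} (2017); arXiv:1405.6733.

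\end{thebibliography}

\end{document}
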